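\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\spe}{\mathrm{sp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\title[Smooth hypersurfaces of almost every degree]{The Chow Ring of the Stack of Smooth Hypersurfaces of Almost Every Degree}
\author{Claude}
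\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero and in every dimension, we give generators and relations for the integral Chow ring of the stack of smooth hypersurfaces of degree $d$, for all $d$ outside a set of density zero. The presentation fails for $O(x/\log x)$ degrees up to $x$. From threefolds on, this order of magnitude is exact.
\end{abstract}

\maketitle

\section{Introduction}

The equivariant theory of Edidin and Graham \cite{EG} attaches an integral Chow ring to every smooth quotient stack. A basic example is the stack $\Xcal_{n,d}$ whose objects are a vector bundle of rank $n$ together with a family of smooth hypersurfaces of degree $d$ in its projectivization. It is the quotient by $\GL_n$ of the complement of the discriminant in the projective space of forms. Its Chow ring is therefore generated by the Chern classes $c_1,\dots,c_n$ of the standard representation $E$ and by the hyperplane class $h$. The problem is to find the relations.

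Put $q=d-1$. By marking one singular point, Fulghesu and Vistoli \cite[Theorem 4.5]{FV} obtained the relations
\begin{equation}\label{alpha}
\alpha_i=q^{n-i}\bigl(c_i(E^\vee\otimes L)-q^ic_i\bigr),\qquad 1\le i\le n,
\end{equation}
where $L$ is a line bundle with $c_1(L)=h$. These suffice with rational coefficients, and they suffice integrally when $d=2$ or $n=2$ \cite{Pan,EF,EFh}. The main theorem of \cite{FV} states that plane cubics need exactly one more relation, the class $\delta_2$ of the reducible cubics. Di Lorenzo, Fulghesu and Vistoli \cite{DLFV} proved the analogous result for plane quartics. Both proofs go through the singular curves type by type. For rational Chow rings and Picard groups of related stacks, see \cite{CKY,DL}.

Here we treat all $n\ge3$ at once. We use two further families of relations. Let $l_1,\dots,l_n$ be the Chern roots of $E^\vee$, and let $N=\binom{n+d-1}{d}$.

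The first family comes from the Koszul complex of the partial derivatives. It consists of the Chern classes of virtual representations $\Rcal_0,\dots,\Rcal_{n-1}$, which are given by
\begin{equation}\label{chern.R}
c(\Rcal_i)=\prod_{S\subseteq\{1,\dots,n\}}\ \prod_{\substack{v\in\Z_{>0}^n\\ v_1+\dots+v_n=q|S|+i}}
\Bigl(1-|S|h-\sum_{j\in S}l_j-v\cdot l\Bigr)^{(-1)^{n-1+|S|}}.
\end{equation}

The second family is needed only at the primes smaller than $n$ that divide $q$. For $0\le r<n$, let $\A^r\subset\Pro(E)$ be the cell $X_{r+1}=1$, $X_{r+2}=\dots=X_n=0$. Given a finite set $\Sigma\subset\A^r$, let $\Sigma_i\subset \A^i$ be its image under $(X_1,\dots,X_i)$. We call $\Sigma$ a \emph{tower of type} $\mu=(s_1,\dots,s_r)$ if every fiber of $\Sigma_i\to\Sigma_{i-1}$ has $s_i$ elements, for all $i$. Such a tower has $|\mu|:=s_1\cdots s_r$ points. Let $\beta_\mu$ be the closure of the towers of type $\mu$ in the Hilbert scheme of points, and put
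\[
\tau_\mu=\int_{\beta_\mu}c_{\mathrm{top}}\bigl((E^\vee\otimes L\otimes\Ocal(q))^{[|\mu|]}\bigr)\in\Z[l_1,\dots,l_n,h].
\]
The bracket denotes the tautological bundle, and the integral is torus equivariant. By the \emph{coefficients} of $\tau_\mu$ we mean its coordinates in a homogeneous basis of $\Z[l_1,\dots,l_n,h]$ over $\Z[c_1,\dots,c_n,h]$.

\begin{maintheorem}
Let the base field have characteristic $0$, and let $n,d\ge3$. Suppose that every prime power $p^a>1$ that exactly divides $d-1$ satisfies
\begin{equation}\label{hyp}
d-1\ge n^{4n}p^a\quad\text{if }p\ge n,\qquad\qquad d-1\ge n^{4n}p^{an^2/4}\quad\text{if }p<n.
\end{equation}
Then $A^*(\Xcal_{n,d})=\Z[c_1,\dots,c_n,h]/J$, where $J$ is generated by
\begin{enumerate}[(i)]
\item the classes $\alpha_1,\dots,\alpha_n$;
\item the classes $c_j(\Rcal_i)$ with $0\le i<n$ and $1\le j\le N$;
\item the coefficients of the classes $\tau_\mu$ such that $|\mu|\le N$ and $|\mu|$ is a power of a prime $p<n$ dividing $d-1$.
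\end{enumerate}

For fixed $n$, the number of degrees $d\le x$ for which this presentation fails is $O(x/\log x)$. If $n\ge5$, this number is also at least a positive constant times $x/\log x$ for large $x$.
\end{maintheorem}

One would like the presentation to hold for all $d$, or at least for all large $d$. This is false: it fails for $d=mp+1$ whenever $1\le m\le(n-3)/2$ and $p$ is a large prime (Theorem~\ref{failure}). So the first inequality in \eqref{hyp} has the right shape and its constant must grow with $n$, although $n^{4n}$ is not optimized. We do not determine the Chow ring in the excluded degrees, and we do not evaluate the integrals $\tau_\mu$ in closed form.

\subsection*{Outline of the Proof and of the Paper}
Section~\ref{preliminaries} collects the general tools. In Section~\ref{hypersurfaces} we settle the primes that do not divide $q$. We also introduce \emph{special} forms, whose partial derivatives have many common zeros on some curve.

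The singular points of a form that is not special impose independent conditions. In Section~\ref{ideal.tau} we deduce that such forms only produce relations in $J$. Hilbert schemes of two and three points were used for a similar purpose in \cite{DLFV}.

Section~\ref{special.locus} is the main step. We do not classify the special forms. We show instead that the class of any family of them is so small at every valuation that the Brian\c con--Skoda theorem forces it into $J$. A valuation determines a chain of finite subgroups of the torus, and the required inequality becomes a codimension estimate on their fixed loci.

Section~\ref{exceptions} deals with the exceptional degrees and completes the proof.

\section{Preliminaries}\label{preliminaries}

The base field $k$ has characteristic $0$, and $n,d\ge 3$. Our relations hold over $\Q$, and a relation over $k$ remains one over $\overline k$. So we assume that $k$ is algebraically closed. Varieties are integral.

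\subsection{Torus Actions}
We identify a character of a torus with its first Chern class.

\begin{lemma}\label{brion}
Let a torus $T$ act on a scheme $X$ of finite type.
\begin{enumerate}[I)]
\item The $A^*_T$-module $A^T_*(X)$ is generated by the classes of invariant subvarieties.
\item Let $A\subseteq T$ be a closed subgroup. Then $A_*^T(X^A)\to A_*^T(X)$ becomes surjective when the characters that are nontrivial on $A$ are inverted.
\end{enumerate}
\end{lemma}

\begin{proof}
Part I) is in \cite[Theorem 2.1]{Bri}, together with the relation $w[Y]=[\operatorname{div}\varphi]$ for a rational eigenfunction $\varphi$ of weight $w$ on an invariant subvariety $Y$. If $A$ acts nontrivially on $Y$, then some such $w$ is nontrivial on $A$. Part II) follows by induction on $\dim Y$.
\end{proof}

\begin{rmk}\label{products}
If $\xi$ is a virtual bundle of rank $0$, the Chern classes of a product $\xi\eta$ lie in the ideal generated by the $c_j(\xi)$ with $j\ge1$. Indeed, by the splitting principle it is enough to check this when $\eta$ is a line bundle. The same holds when $K$-groups and Chow groups are localized at a prime $p$, since $(1+z)^{1/m}$ is $p$-integral for $p\nmid m$.
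\end{rmk}

\subsection{A Valuative Criterion for Membership}
We use the Brian\c con--Skoda theorem of Lipman and Sathaye \cite{LS}, combined with the valuative description of integral closure (see \cite[Sections 6.8 and 13.3]{HS}). For an ideal $\mathfrak a$, we write $\nu(\mathfrak a)$ for the minimum of a valuation $\nu$ on $\mathfrak a$.

\begin{theorem}\label{BS}
Let $\Lambda$ be a regular domain of dimension $e$, let $\mathfrak a$ be a nonzero ideal, and let $y\in\Lambda$ and $w\ge0$. Suppose that $\nu(y)\ge(e+w)\,\nu(\mathfrak a)$ for every discrete valuation $\nu$ of the fraction field that is nonnegative on $\Lambda$. Then $y\in\mathfrak a^{w+1}$.
\end{theorem}

\section{Forms and Their Gradients}\label{hypersurfaces}

\subsection{The Ideal of Relations}
Let $G=\GL_n\times\Gm$, let $T$ be its diagonal torus, and let $L$ be the standard character of $\Gm$. Put $W=\Sym^dE^\vee\otimes L$, and let $\Delta\subset W$ be the set of singular forms. Then $\Xcal_{n,d}=[(W\setminus\Delta)/G]$, so
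\[
A^*(\Xcal_{n,d})=A_G^*/I,\qquad A^*_G=\Z[c_1,\dots,c_n,h],
\]
where $I$ is the image of $A_*^G(\Delta)$. By the flag bundle formula, $I_T:=IA_T^*$ is the image of $A_*^T(\Delta)$. By Lemma~\ref{brion} it is generated by the classes $[Y]\in A_T^*(W)=A_T^*$ of the invariant subvarieties $Y\subseteq\Delta$. These have degree at most $N=\dim W$. Since $A_T^*$ is free over $A_G^*$, the coefficients of any element of $I_T$ lie in $I$, and $I=J$ holds if and only if $I_T=JA_T^*$.

Write $\Pro=\Pro(E)$ and $\Pcal=E^\vee\otimes L\otimes\Ocal(q)$. The gradient $\nabla f$ is a section of $\Pcal$, and its zeros are the singular points of $f$. The ideal $(\alpha_1,\dots,\alpha_n)$ is generated by the classes $\int_\Pro\gamma\, c_n(\Pcal)$ with $\gamma\in A^*_G(\Pro)$ \cite[Theorem 4.5]{FV}.

\begin{defi}
We let $\Rcal_i=\chi\bigl(\Pro,\lambda_{-1}(\Pcal^\vee)\otimes\Ocal(-i)\bigr)$, a virtual representation of $G$. We let $I_\Rcal\subseteq A_T^*$ be the ideal generated by the $c_j(\Rcal_i)$ with $0\le i<n$ and $j\ge1$.
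\end{defi}

For $e>0$, the class $(-1)^{n-1}\chi(\Ocal(-e))$ is the sum of the characters $-v\cdot l$ with $v\in\Z_{>0}^n$ of total degree $e$. This gives \eqref{chern.R}. The Koszul complex of $\nabla f$ is exact over $W\setminus\Delta$. Hence $\Rcal_i$ has rank $0$, and $I_\Rcal\subseteq I_T$.

\begin{rmk}
For $n=d=3$ and $l=0$ we get $c(\Rcal_0)=(1-2h)^9(1-3h)^{-10}=1+12h+99h^2+\cdots$, whereas $\alpha_1=12h$ and $\alpha_2=6h^2$. Thus $c_2(\Rcal_0)\notin(\alpha_1,\alpha_2)$. By \cite{FV} it is then congruent to $\delta_2$ modulo this ideal. So our list also gives the presentation for plane cubics, although \eqref{hyp} does not hold there.
\end{rmk}

\subsection{The Primes Not Dividing $d-1$}

\begin{propos}\label{away}
After inverting $q$, we have $I=(\alpha_1,\dots,\alpha_n)$.
\end{propos}

\begin{proof}
By \eqref{alpha}, it suffices to show that $I$ is contained in the ideal generated by the classes $c_i(E^\vee\otimes L)-q^ic_i$. Let $\ell$ be a prime factor of $q$. A relation over $k$ holds over a finitely generated subfield. By specialization \cite[Section 20.3]{Ful} it then holds over a number field, and over a field of characteristic $\ell$. We work over the latter.

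Consider the stack of maps $F\colon V\to V'$ between vector bundles of rank $n$ that are homogeneous of degree $q$, are polynomial in $X_1^\ell,\dots,X_n^\ell$, and have no nontrivial zero. It is the quotient of an open subset of a representation of $\GL_n\times\GL_n$, so its Chow ring has the form $\Z[c_i,c_i']/I'$. The map $(X_1^q,\dots,X_n^q)$ is fixed by the pairs $(t,t^q)$ with $t$ diagonal. Therefore $I'\subseteq(c_i'-q^ic_i)_i$.

Now add a line bundle $L$ and an isomorphism $V'\cong V^\vee\otimes L$ to the data. On Chow rings, this adjoins $h$ and imposes exactly the relations $c_i'=c_i(V^\vee\otimes L)$. Indeed, the pairs consisting of a linear map and a line in its kernel form an envelope of the noninvertible maps, and the image of its Chow group is generated by the classes $c_i(V^\vee\otimes L-V')$ with $1\le i\le n$.

In characteristic $\ell$, the form $\sum X_iF_i$ has gradient $F$, so it is smooth. The new stack therefore maps to $\Xcal_{n,d}$, and pulling back relations proves the claim.
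\end{proof}

\subsection{Special Forms}

\begin{defi}
Let $f$ be a form and $C\subset\Pro$ an integral curve, both defined over an extension of $k$. Let $b(f,C)$ be the degree of the divisor of common zeros of the partial derivatives of $f$ on the normalization of $C$. If they all vanish on $C$, we set $b(f,C)=q\deg C$. We say that $C$ is \emph{special for} $f$ if
\[
b(f,C)\ge \frac qn\deg C.
\]
The form $f$ is \emph{special} if it has a special curve over some field extension. We let $I_\spe\subseteq I_T$ be the ideal generated by the classes of the invariant subvarieties of $W$ whose generic member is special.
\end{defi}

\begin{lemma}\label{semicontinuity}
Let $f$ have coefficients in a discrete valuation ring containing $k$, and let $C$ be a special curve for $f$ over the fraction field. Then some component of the flat limit of $C$ is special for the reduction $f_0$.
\end{lemma}

\begin{proof}
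This is clear if $\nabla f$ vanishes on $C$. Otherwise $q\deg C-b(f,C)$ is the degree of $\Ocal(0,1)$ on the graph of $\nabla f|_C$ in $\Pro\times\Pro(E^\vee)$. The limit of this graph is an effective cycle. For each component of the limit of $C$ on which $\nabla f_0$ is not zero, it contains the graph of $\nabla f_0$ with the multiplicity of that component. So $b$, extended additively to cycles, can only increase in the limit.
\end{proof}

The next lemma is the usual passage from Seshadri constants to separation of jets; compare \cite[Section 5.1]{Laz}.

\begin{lemma}\label{independent}
If $f$ is not special, then its singular set is finite. Moreover, for every subset $\Sigma$ of it, the map $W\to H^0(\Pcal|_\Sigma)$ is surjective.
\end{lemma}

\begin{proof}
A curve of singular points would be special. Blow up $\Sigma$, and let $H$ be the hyperplane class and $D$ the exceptional divisor. Every integral curve satisfies $\sum_{P\in\Sigma}\operatorname{mult}_PC\le b(f,C)<\frac qn\deg C$, so $qH-nD$ is nef. The canonical class is $K=-nH+(n-2)D$, and hence $dH-2D-K=(d+n)H-nD$ is nef and big. The Kawamata--Viehweg theorem gives $H^1(dH-2D)=0$. Thus forms of degree $d$ realize all $1$-jets along $\Sigma$.
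\end{proof}

\section{The Ideal $I_\tau$}\label{ideal.tau}

Let $\Hilb^s$ be the Hilbert scheme of $s\ge1$ points of $\Pro$. It carries the bundle $\Pcal^{[s]}$ of rank $ns$, with fiber $H^0(\Pcal|_\Sigma)$ at $\Sigma$.

\begin{defi}
For an invariant closed subvariety $\beta\subseteq\Hilb^s$ we set $\tau(\beta)=\int_\beta c_{ns}(\Pcal^{[s]})$. We let $I_\tau\subseteq A_T^*$ be the ideal generated by all these classes.
\end{defi}

The gradient defines a section of $\Pcal^{[s]}$ on $W\times\Hilb^s$. Its zero scheme $Z_s$ maps into $\Delta$. Hence $I_\tau\subseteq I_T$, and in particular $J\subseteq I$. Taking $s=1$, we see that $I_\tau$ contains the $\alpha_i$.

\begin{propos}\label{decomposition}
We have $I_T=I_\tau+I_\spe$.
\end{propos}

\begin{proof}
Suppose that the generic member of an invariant subvariety of $\Delta$ is not special. Marking its singular set, we see that the subvariety is the birational image of an invariant subvariety $Y\subseteq Z_s$. So it suffices to prove that the pushforward to $W$ of every invariant subvariety $Y\subseteq Z_s$ lies in $I_\tau+I_\spe$.

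Let $(f,\Sigma)$ be the generic point of $Y$, and let $\beta$ be the closure of the image of $Y$ in $\Hilb^s$. We use induction on $(s,\dim\beta)$, ordered lexicographically. If $f$ is special, there is nothing to prove. If $\Sigma$ is not reduced, we replace it by $\Sigma_{\mathrm{red}}$, which lowers $s$.

Otherwise, by Lemma~\ref{independent}, $Z_s$ is a vector bundle of the expected rank over a dense invariant open set $\beta^\circ\subseteq\beta$. Over $\beta^\circ$, the class $[Y]$ is then the pullback of a class on $\beta^\circ$, which we extend to $\gamma\in A_*^T(\beta)$. The localized top Chern class of $\Pcal^{[s]}$, applied to $W\times\gamma$, pushes forward to an element of $I_\tau$. It differs from $[Y]$ by a class on $Z_s$ supported over $\beta\setminus\beta^\circ$. We conclude by Lemma~\ref{brion} and induction.
\end{proof}

In the rest of this section we fix a prime $p$ and localize all Chow groups at $p$.

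\subsection{Generators of $I_\tau$}
We call $\beta\subseteq\Hilb^s$ \emph{primitive} if its geometric generic point $\Sigma$ is reduced, and every Galois orbit of nonempty proper subsets of $\Sigma$ has size divisible by $p$. In that case the Galois group of $k(\beta)$ is transitive on $\Sigma$. Moreover $p$ divides $\binom si$ for $0<i<s$, so $s$ is a power of $p$.

\begin{lemma}\label{nonprimitive}
If $\beta\subseteq\Hilb^s$ is not primitive, then $\tau(\beta)$ lies in the ideal generated by the classes $\tau(\beta')$ with $\beta'\subseteq\Hilb^{s'}$ and $s'<s$.
\end{lemma}

\begin{proof}
There is a reduced subscheme $\Sigma'\subset\Sigma$ of length $s'$, with $0<s'<s$, that is defined over an extension of $k(\beta)$ of degree prime to $p$. Let $\widetilde\beta\subseteq\beta\times\Hilb^{s'}$ be the closure of $(\Sigma,\Sigma')$. It is invariant, because $T$ is connected and there are finitely many choices for $\Sigma'$. On $\widetilde\beta$ the bundle $\Pcal^{[s']}$ is a quotient of $\Pcal^{[s]}$. Hence a unit multiple of $\tau(\beta)$ equals $\int c_{\mathrm{top}}(\Pcal^{[s']})\cap\gamma$ for some $\gamma\in A_*^T(\widetilde\beta)$. Push $\gamma$ forward to $\Hilb^{s'}$ and apply Lemma~\ref{brion}.
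\end{proof}

\begin{propos}\label{towers}
The ideal $I_\tau$ is generated by the classes $\tau_\mu$ with $|\mu|$ a power of $p$.
\end{propos}

\begin{proof}
The ideal of a tower of type $\mu$ is generated by unique polynomials
\[
X_i^{s_i}+\sum_{v_1<s_1,\dots,v_i<s_i}a_{i,v}X_1^{v_1}\cdots X_i^{v_i},\qquad 1\le i\le r.
\]
Conversely, a reduced scheme defined by such polynomials is a tower of type $\mu$. So these towers form an open subset $\beta_\mu^\circ\subseteq\beta_\mu$, isomorphic to an invariant open subset of a representation of $T$. Therefore $A_*^T(\beta_\mu^\circ)$ is generated by the fundamental class. Order the types with $|\mu|=s$ lexicographically by $(r,\sum_is_1\cdots s_i)$. A tower in $\beta_\mu\setminus\beta_\mu^\circ$ has smaller type, since either it lies in a smaller cell or one of its projections has fewer points.

We argue by induction on $s$. By Lemma~\ref{nonprimitive} we may assume that $\beta$ is primitive. By transitivity, its generic point is then a tower of some type $\mu$, and $|\mu|$ is a power of $p$. So $[\beta]$ is a combination of $[\beta_\mu]$ and of classes of invariant subvarieties of $\beta_\mu\setminus\beta_\mu^\circ$. A second induction, on the type, finishes the proof.
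\end{proof}

\subsection{The Ideal $I_\tau$ Is Contained in $I_\Rcal$ When $p\ge n$}

\begin{propos}\label{tau.in.R}
If $p\ge n$, then $I_\tau\subseteq I_\Rcal$.
\end{propos}

\begin{proof}
We show that $\tau(\beta)\in I_\Rcal$ by induction on $(s,\dim\beta)$. We may assume that $\beta$ is primitive. Let $V$ be the total space of $\Pcal^{[s]}$ over $\beta$. Its points are pairs consisting of a subscheme $\Sigma$ and a section of $\Pcal|_\Sigma$. Let $\mathcal K$ be the direct image on $V$ of the Koszul complex of this section. It is a complex of vector bundles, exact outside the closed set $V_1$ where the section vanishes at some point of $\Sigma$. Hence
\begin{equation}\label{koszul}
c_{ns}(\mathcal K)\cap[V]=u[V_0]+\sum\gamma_i[Y_i].
\end{equation}
Here $V_0$ is the zero section, $u$ is an integer, $\gamma_i\in A_T^*$, and the $Y_i\ne V_0$ are invariant subvarieties of $V_1$. We identify $A_*^T(V)$ with $A_*^T(\beta)$ and integrate over $\beta$. The class $[V_0]$ gives $\tau(\beta)$, so it is enough to prove three claims.

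\emph{The left side gives an element of $I_\Rcal$.} By the projective bundle formula in $K$-theory, the structure sheaf of the universal subscheme of $\beta\times\Pro$ has class $\sum_{i=0}^{n-1}\eta_i\,\Ocal(-i)$, with $\eta_i$ virtual bundles on $\beta$. So $[\mathcal K]=\sum\eta_i\Rcal_i$, and Remark~\ref{products} applies.

\emph{Each $[Y_i]$ gives an element of $I_\Rcal$.} Let $\Sigma'\subseteq\Sigma$ be the reduced zero set of the generic section in $Y_i$, and let $s'$ be its length. Let $\widetilde\beta\subseteq\beta\times\Hilb^{s'}$ be the closure of $(\Sigma,\Sigma')$. Then $Y_i$ is the birational image of an invariant subvariety of the kernel of $\Pcal^{[s]}\to\Pcal^{[s']}$ over $\widetilde\beta$. So $[Y_i]$ gives a combination of classes $\tau(\beta')$, with $\beta'$ in the image of $\widetilde\beta$ in $\Hilb^{s'}$. Either $s'<s$, or $Y_i\subsetneq V_0$ and $\dim\beta'<\dim\beta$. In both cases the inductive hypothesis applies.

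\emph{The integer $u$ is prime to $p$.} Restrict \eqref{koszul} to the generic fiber of $V\to\beta$ and to the factor $\Gm$ of $G$, which acts there by scalars. We obtain an identity in $\Z[h]$, in which $[V_0]$ becomes $h^{ns}$. Suppose that $Y_i$ dominates $\beta$. The geometric components of its generic fiber are conjugate, and each of them determines a nonempty proper subset of $\Sigma$. By primitivity their number is divisible by $p$, and so is the restriction of $[Y_i]$. Finally, $[\mathcal K]$ restricts to $s(1-L^{-1})^n$. Since $s$ is a power of $p$, its total Chern class is
\[
\bigl(1\pm(n-1)!\,h^n+\cdots\bigr)^s\equiv1\pm(n-1)!\,h^{ns}+\cdots\pmod p.
\]
Thus $u\equiv\pm(n-1)!\not\equiv0\pmod p$.
\end{proof}

\section{The Locus of Special Forms}\label{special.locus}

Throughout this section $p$ is a prime factor of $q$, and Chow groups are localized at $p$. We write
\[
q=mq_0,\qquad q_0=p^a,\qquad p\nmid m.
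\]
We set $\mathfrak j=I_\Rcal$ if $p\ge n$, and $\mathfrak j=I_\tau$ if $p<n$. In both cases $I_\tau\subseteq\mathfrak j\subseteq I_T$.

We first remove the variable $h$. Let $T_0$ be the diagonal torus of $\GL_n$. The map $T_0\times\Gm\to T$, $(t,z)\mapsto(zt,z^d)$, is an isogeny of degree $d$, which is prime to $p$. The second factor acts trivially on $W$, $\Pro$ and $\Pcal$, and through a character on each $\Rcal_i$. So all our ideals are extended from the corresponding ideals for $T_0$. In this section we therefore write $T$ for $T_0$ and set $h=0$. Then $A^*_T=\Z_{(p)}[l_1,\dots,l_n]$, the coordinate $X_i$ has weight $l_i$, and $\alpha_i$ is a unit multiple of $q_0^{n-i}c_i$.

For a set $S$ of indices, $X_S$ denotes the corresponding coordinates, and $\Pro_S\subseteq\Pro$ is the subspace where the other coordinates vanish. We write $T[q_0]$ for the $q_0$-torsion subgroup of $T$.

\subsection{Marked Families}

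\begin{defi}
Let $A\subseteq T[q_0]$ be a subgroup. A \emph{marked family} for $A$ consists of
\begin{itemize}
\item a $T/A$-variety $Y$ with a proper equivariant map to $W^A$ that is generically finite onto its image;
\item a $T$-invariant subvariety of $Y\times\Pro$ whose generic fiber $C$ is a special curve for the generic form of $Y$.
\end{itemize}
We put $\kappa(Y)=\dim W^A-\dim Y$. We denote by $[Y]\in A^{\kappa(Y)}_{T/A}$ the pushforward of the fundamental class to $W^A$.
\end{defi}

The curve $C$ is integral over $k(Y)$ and stable under $A$. It need not be geometrically irreducible.

\begin{lemma}\label{marking}
An invariant subvariety $Y\subseteq W$ with special generic member underlies a marked family for the trivial group.
\end{lemma}

\begin{proof}
Let $T'$ be the kernel of the action on $Y$. A dense invariant open subset of $Y$ is isomorphic to $(T/T')\times Y'$ for some variety $Y'$. Choose a special curve for the geometric generic point of $Y'$. Apply Borel's fixed point theorem to the closure of its orbit under the identity component of $T'$ in the Hilbert scheme. By Lemma~\ref{semicontinuity}, we get a special curve that is stable under this identity component. It has finitely many Galois conjugates and $T'$-translates, and all of them are special. Spread it out over $Y'$ and take the closure of its $T$-orbit in $Y\times\Pro$.
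\end{proof}

Given a marked family $(Y,C)$ for $A$, let $R$ be the homogeneous coordinate ring of $C$ over $K=k(Y)$. For $u\ge1$ set
\[
H(u)=\dim_KR^A_{uq_0}.
\]
This function is nondecreasing. Two of the coordinates have a nonconstant ratio on $C$, and their $q_0$th powers are invariant, so $H(u)\ge u+1$.

\begin{lemma}\label{growth}
For $e\ge2$ we have $H(eu)\ge\frac e2H(u)$.
\end{lemma}

\begin{proof}
Choose a closed point of the normalization of $C$ at which the nonzero elements of $U=R^A_{uq_0}$ have $r\ge2$ distinct orders. In the filtration of $U$ by order, some graded piece has dimension at least $H(u)/r$. Products of $e-1$ elements of $U$ have at least $(e-1)(r-1)+1\ge er/2$ distinct orders. Multiplying that piece by such products, we find at least $er/2$ graded pieces of $R^A_{euq_0}$, each of dimension at least $H(u)/r$.
\end{proof}

\subsection{A Codimension Estimate}
Let $\Omega$ be the set of indices $i$ such that $X_i\ne0$ on $C$. Let $A'\subseteq A$ be the subgroup that acts on $X_\Omega$ by scalars, and let $D$ be the set of indices $i$ such that $A'$ fixes $X_i$. Then either $\Omega\subseteq D$ or $\Omega\cap D=\emptyset$.

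The proof of the next result differentiates a moving curve with respect to its parameters, a method familiar from the study of Seshadri constants \cite{EL}.

\begin{propos}\label{codimension}
Let $u$ be an integer with $n\le u\le m/(6n^3)$. Then one of the following holds:
\begin{enumerate}[(a)]
\item $\kappa(Y)\ge H(u)$;
\item $\Omega\cap D=\emptyset$, and there is a set $S\subseteq\Omega$ with $|S|=|D|+1$ such that no nonzero form of degree $uq_0$ in $X_S$ vanishes on $C$.
\end{enumerate}
\end{propos}

\begin{proof}
Let $f$ be the generic form, and put $F_i=\partial f/\partial X_i$. Let $\mathfrak b$ be an effective divisor on the normalization of $C$, of degree at least $\frac qn\deg C$, on which all the $F_i$ vanish. Put $v=4(n+1)u$. Then $n+v\le6nu$, so
\begin{equation}\label{small.degree}
(n+v)q_0\le q/n^2.
\end{equation}

\emph{Test spaces.} A character of $A$ that is trivial on $A'$ is the weight of a Laurent monomial of degree $0$ in $X_\Omega$. Changing the exponents by multiples of $q_0$, we see that it is also the weight of a monomial of degree $nq_0$ in $X_\Omega$. Multiplication by such monomials shows that every $A$-eigenspace of $R_{uq_0}$ has dimension at most $H(u+n)\le H(2u)$.

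For $i\in D$, choose a monomial $\psi_i$ of degree $nq_0$ in $X_\Omega$ such that $X_i\psi_i$ is $A$-invariant. Choose a linear combination $\phi$ of the powers $X_\omega^{(m-n-v)q_0}$, $\omega\in\Omega$, that vanishes at no point of $\mathfrak b$. Let $U$ be a space of invariant forms in $X_\Omega$ that maps isomorphically onto $R^A_{vq_0}$. Then
\[
U_i=X_i\psi_i\phi\,U\subseteq W^A\otimes K
\]
has dimension $H(v)$.

\emph{Tangent vectors.} A $k$-derivation $\theta$ of $K$ extends to $\overline K$, and we let it act on polynomials and power series through their coefficients. Since $Y\to W^A$ is generically finite onto its image, the forms $\theta f$ make up a subspace of codimension $\kappa(Y)$ in $W^A\otimes K$.

Consider a point of $\mathfrak b$, of multiplicity $e$. Let $\gamma\in\overline K[[z]]^n$ parametrize the normalization of $C$ at a geometric point over it, with one coordinate $\gamma_\omega$ equal to $1$. Then $F_i(\gamma)\equiv0 \pmod{z^e}$ for all $i$, and $f(\gamma)\equiv0$ by Euler's formula. Applying $\theta$, we get
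\begin{equation}\label{derivative}
(\theta f)(\gamma)\equiv0,\qquad(\theta F_i)(\gamma)+dF_i(\theta\gamma)\equiv0\pmod{z^e},
\end{equation}
where differentials are taken at $\gamma$.

\emph{The case $\Omega\subseteq D$.} Take $i\in\Omega$, and suppose that $\theta f=X_i\psi_i\phi g$ with $g\in U$. By \eqref{derivative}, the form $X_i\psi_ig$ vanishes on $\mathfrak b$. By \eqref{small.degree} its degree is less than $q/n$, so it vanishes on $C$, and $g=0$. Hence $\kappa(Y)\ge H(v)$, and (a) holds.

\emph{The case $\Omega\cap D=\emptyset$.} Let $\Theta\subseteq K(C)^n$ be the common kernel, at the generic point of $C$, of the differentials of the forms of degree $uq_0$ that vanish on $C$. Multiplying by a power of a coordinate, we see that the differentials of the forms of lower degree that vanish on $C$ also annihilate $\Theta$. In particular, $dX_i$ annihilates $\Theta$ for $i\notin\Omega$.

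Suppose that $\dim\Theta>|D|$. Choose $S\subseteq\Omega$ of size $|D|+1$ such that the $dX_i$, $i\in S$, are independent on $\Theta$. If a form of degree at most $uq_0$ in $X_S$ vanishes on $C$, then so do all its partial derivatives. By induction on the degree, the form is zero. So (b) holds.

Suppose now that $\dim\Theta\le|D|$. Choose $A$-eigenvectors $g_1,\dots,g_\rho$ of degree $uq_0$, with $\rho\le n$, that vanish on $C$ and whose differentials cut out $\Theta$. We consider only the derivations $\theta$ such that $\theta g_1,\dots,\theta g_\rho$ vanish on $C$. This imposes at most $nH(2u)$ linear conditions.

Apply such a $\theta$ to the identities $g_i(\gamma)=0$ and $\gamma_\omega=1$. We find that $\theta\gamma$ lies in $\Theta\cap\ker dX_\omega$, with scalars extended to $\overline K((z))$. This space has dimension less than $|D|$, because $\gamma\in\Theta$ by Euler's formula. So there are series $\lambda_i\in\overline K[[z]]$, $i\in D$, at least one of them a unit, such that $\sum\lambda_i\,dF_i$ annihilates it. They do not depend on $\theta$, and \eqref{derivative} gives
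\begin{equation}\label{covector}
\sum_{i\in D}\lambda_i\,(\theta F_i)(\gamma)\equiv0\pmod{z^e}.
\end{equation}

Do this at every point of $\mathfrak b$. For some $i\in D$, the part $\mathfrak b_i$ of $\mathfrak b$ where $\lambda_i$ is a unit has degree at least $\deg \mathfrak b/|D|>\frac q{n^2}\deg C$. Suppose that $\theta f=X_i\psi_i\phi g$ with $g\in U$. Since $\Omega\cap D=\emptyset$, we have $\theta F_i=\psi_i\phi g$, and $\theta F_{i'}=0$ for the other $i'\in D$. By \eqref{covector}, the form $\psi_ig$ vanishes on $\mathfrak b_i$, and \eqref{small.degree} gives $g=0$. Together with Lemma~\ref{growth}, this shows that
\[
\kappa(Y)+nH(2u)\ge H(v)\ge(n+1)H(2u).
\]
So (a) holds.
\end{proof}

\subsection{Valuations and Chains of Subgroups}
Fix a discrete valuation $\nu$ that is nonnegative on $A_T^*$ and satisfies $\nu(p)>0$. Let $M$ be the character lattice of $T$. The function $w\mapsto\min(\nu(w),\nu(q_0))$ factors through $M/q_0M$. Let
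\[
t_1<\dots<t_r=\nu(q_0)
\]
be its values, and put $t_0=0$. The sets $M_i=\{w\in M\mid\nu(w)\ge t_i\}$ are subgroups containing $q_0M$. Let
\[
1=A_1\subset A_2\subset\dots\subset A_r\subseteq T[q_0]
\]
be their annihilators, so that $M_i$ is the character lattice of $T/A_i$.

\begin{lemma}\label{chain}
Let $(Y_1,C_1)$ be a marked family for $A_1$ with $[Y_1]\ne0$. There are marked families $(Y_i,C_i)$ for $A_i$, $2\le i\le r$, such that
\[
\nu([Y_1])\ge\sum_{i=1}^r(t_i-t_{i-1})\,\kappa(Y_i).
\]
Moreover, monomials of a given degree that are linearly independent on $C_{i+1}$ are linearly independent on $C_i$.
\end{lemma}

\begin{proof}
Suppose that $(Y_i,C_i)$ has been constructed, with $[Y_i]\ne0$ and $i<r$. Let $\widetilde Y$ be the closure of the graph of the rational map from $Y_i$ to the Hilbert scheme defined by $C_i$. It is a $T/A_i$-variety, proper and birational over $Y_i$, and it carries a flat family of curves.

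Apply Lemma~\ref{brion} to $\widetilde Y$ and the subgroup $A_{i+1}/A_i$, and push forward to $W^{A_i}$. We obtain an expression
\[
[Y_i]=\sum\rho_{Y'}[Y'].
\]
Here $Y'$ runs over finitely many invariant subvarieties of $\widetilde Y^{A_{i+1}}$, and $[Y']$ is the pushforward to $W^{A_{i+1}}$. Each $\rho_{Y'}$ is a homogeneous fraction of degree $\kappa(Y_i)-\kappa(Y')$. Its numerator is a polynomial in elements of $M_i$, and its denominator is a product of elements of $M_i\setminus M_{i+1}$, which have valuation exactly $t_i$. Choose a term of least valuation, and call its variety $Y_{i+1}$. Then $[Y_{i+1}]\ne0$, so $Y_{i+1}$ is generically finite onto its image, and
\[
\nu([Y_i])\ge t_i\bigl(\kappa(Y_i)-\kappa(Y_{i+1})\bigr)+\nu([Y_{i+1}]).
\]

Choose a discrete valuation ring of $k(Y_i)$ centered at the generic point of $Y_{i+1}$. By Lemma~\ref{semicontinuity}, the fiber of the flat family at this point has a special component $C_{i+1}$. (If $Y_{i+1}=\widetilde Y$, take $C_{i+1}=C_i$.) Its closure is $T$-invariant because $T$ is connected. A linear relation among monomials on $C_i$ can be scaled so that it specializes to a nontrivial relation on $C_{i+1}$. This proves the last assertion.

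Finally, $\nu([Y_r])\ge t_r\kappa(Y_r)$. Adding the inequalities completes the proof.
\end{proof}

\subsection{Relations of Small Valuation}
For a subgroup $A\subseteq T[q_0]$, let $\eta_S(A)$ be the number of vectors $v\in(\Z/q_0)^S$ with coordinate sum $0$ such that $v\cdot l$ is trivial on $A$. Set
\[
B=2^nn^{(n-1)/2}\quad\text{if }p\ge n,\qquad\qquad B=n^2q_0^{n^2/4-1}\quad\text{if }p<n.
\]

\begin{propos}\label{small.relation}
Assume that $p^a$ satisfies \eqref{hyp}, and let $1\le e\le r$. Let $S$ and $D$ be disjoint sets of indices with $|S|=|D|+1$. Suppose that a subgroup $A'\subseteq A_e$ acts on $X_S$ by scalars, and that it fixes $X_i$ if and only if $i\in D$. Then
\[
\nu(\mathfrak j)\le B\sigma,\qquad\text{where}\quad\sigma=\sum_{1\le i<e}(t_i-t_{i-1})\,\eta_S(A_i).
\]
\end{propos}

\begin{proof}
Put $j=|D|=\dim\Pro_S$, so that $j\le(n-1)/2$. For $w\in M\otimes\Z_{(p)}$, the number $\min(\nu(w),t_{e-1})$ is the sum of $t_i-t_{i-1}$ over the $i<e$ such that $w$ is trivial on $A_i$. Let $\mathcal V\subset\Z^S$ be a set of vectors with fixed coordinate sum, whose coordinates lie in a range of $bq_0$ consecutive integers. It meets each class modulo $q_0$ at most $b^j$ times. Hence, for every $w$,
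\begin{equation}\label{count}
\sum_{v\in\mathcal V}\min\bigl(\nu(w+v\cdot l),t_{e-1}\bigr)\le b^j\sigma.
\end{equation}
Write $\Pcal=\bigoplus_iL_i\otimes\Ocal(q)$, where $L_i$ is the character $l_i$. Note that $A'$ acts trivially on $\Pro_S$ and on the restriction of $\Ocal(q_0)$ to it.

\emph{The case $p<n$.} Put $s=q_0^j$, so that $s\le q$ by \eqref{hyp}. Let $\beta\subseteq\Hilb^s$ be the closure of the reduced subschemes of $\Pro_S$, and let $Q=\Ocal(q)^{[s]}$. Since $j$ general forms of degree $q$ cut out $q^j$ reduced points on $\Pro_S$, we have
\[
\int_\beta\prod_{i\in D}c_s(Q\otimes L_i)=\binom{q^j}{s}\equiv m^j\pmod p.
\]
This is a unit.

A subscheme of length $s$ imposes independent conditions on forms of degree $s-1$. So on $\beta$ the bundle $Q$ is a quotient of the representation
\[
U=\Sym^{s-1}\langle X_S\rangle\otimes\langle X_i^{q-s+1}\mid i\in S\rangle,
\]
and $c_{\mathrm{top}}(U\otimes L_i)$ is a multiple of $c_s(Q\otimes L_i)$. It follows that
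\[
\prod_{i\notin D}c_{\mathrm{top}}(U\otimes L_i)\in I_\tau.
\]
Each linear factor of this product is nontrivial on $A'$, so it has valuation at most $t_{e-1}$. By \eqref{count}, the product has valuation at most $(n-j)(j+1)q_0^{j(j-1)}\sigma\le B\sigma$.

\emph{The case $p\ge n$.} Consider the class of rank $0$
\[
\xi=\chi\Bigl(\Pro_S,\ \prod_{i=1}^n\bigl(1-L_i^{-1/m}\otimes\Ocal(-q_0)\bigr)\Bigr).
\]
We read it in the $K$-theory, localized at $p$, of products of projective spaces approximating $BT$. There every line bundle $\mathcal L$ is unipotent. So $\mathcal L^{1/m}$ is defined by the binomial series, its total Chern class is $1+c_1(\mathcal L)/m$, and $1-\mathcal L^{1/m}$ is a multiple of $1-\mathcal L$. The product in the definition of $\xi$ is therefore a multiple of $\lambda_{-1}(\Pcal^\vee)$. By the projective bundle formula, $\xi$ is a linear combination of $\Rcal_0,\dots,\Rcal_{n-1}$. By Remark~\ref{products}, $c(\xi)\equiv1$ modulo $I_\Rcal$.

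Expanding the product, write $\xi=\xi^+-\xi^-$, where $\xi^\pm$ are sums of characters in $M\otimes\Z_{(p)}$. These characters are distributed among at most $2^n$ translates of sets $\mathcal V$ as above, with $b=n$.

A $p$-group is not the union of $p$ proper subgroups. So some $g\in A'$ acts nontrivially on $L_i$ for all $i\notin D$. By Riemann--Roch on $\Pro_S$, the trace of $g$ on $\xi$ is
\[
q_0^j\prod_{i\notin D}\bigl(1-L_i(g)^{-1/m}\bigr)\ne0.
\]
Thus there is a character $w_0\in M$ whose restriction to $A_e$ has different multiplicities in $\xi^+$ and $\xi^-$.

Let $P^\pm(z)=\prod(z+w-w_0)$, where $w$ runs over the characters of $\xi^\pm$. The coefficients of $P^+-P^-$ lie in $I_\Rcal$. For $t_{e-1}<t<t_e$, extend $\nu$ to polynomials by $\nu_t(\sum a_iz^i)=\min_i(\nu(a_i)+it)$. (Here $e>1$, since $A'\neq 1$.) Then
\[
\nu_t(P^\pm)=\sum_w\min\bigl(\nu(w-w_0),t\bigr).
\]
These are affine functions of $t$, and their slopes are the two multiplicities. So they differ for all but at most one $t$, and whenever they differ we have
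\[
\nu(I_\Rcal)\le\nu_t(P^+-P^-)\le\nu_t(P^+).
\]
Letting $t$ tend to $t_{e-1}$ and using \eqref{count}, we get $\nu(I_\Rcal)\le2^nn^j\sigma\le B\sigma$.
\end{proof}

\subsection{The Ideal $I_\spe$ Is Contained in $\mathfrak j$}

\begin{theorem}\label{local.theorem}
If $p^a$ satisfies \eqref{hyp}, then $I_\spe\subseteq\mathfrak j$. Consequently $I_T=\mathfrak j$.
\end{theorem}

\begin{proof}
Put $u=\lceil4nB\rceil$. By \eqref{hyp} we have $6n^3u\le30n^4B\le m$, so Proposition~\ref{codimension} applies with this $u$. Let $Y\subseteq W$ be an invariant subvariety with special generic member and $[Y]\neq0$, and let $\mathfrak a=\mathfrak j+(q_0)$. We claim that
\begin{equation}\label{claim}
\nu([Y])\ge2n\,\nu(\mathfrak a)
\end{equation}
for every discrete valuation $\nu$ that is nonnegative on $A_T^*$.

This is clear if $\nu(p)=0$. Otherwise, Lemmas~\ref{marking} and~\ref{chain} give marked families $(Y_i,C_i)$ with $Y_1=Y$. Let $H_i$ be the function $H$ of the $i$th family. If all of them satisfy (a) of Proposition~\ref{codimension}, then $\kappa(Y_i)\ge u$ for all $i$. So $\nu([Y])\ge ut_r=u\,\nu(q_0)$, which gives \eqref{claim}.

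Otherwise, let $e$ be the first index at which (a) fails. Then (b) holds at $e$, and it provides data $A'$, $S$, $D$ as in Proposition~\ref{small.relation}. Let $i<e$. By Lemma~\ref{chain}, the monomials of degree $uq_0$ in $X_S$ are independent on $C_i$. We deduce that
\[
\kappa(Y_i)\ge H_i(u)\ge\frac u2\,\eta_S(A_i).
\]
Indeed, if $|S|=1$ then $\eta_S(A_i)=1$. If $|S|=j+1\ge2$, every vector of $(\Z/q_0)^S$ with sum $0$ is represented by a monomial of degree at most $jq_0$. It is therefore represented by at least $u-j+1\ge u/2$ monomials of degree $uq_0$.

Lemma~\ref{chain} and Proposition~\ref{small.relation} now give
\[
\nu([Y])\ge\frac u2\,\sigma\ge\frac u{2B}\,\nu(\mathfrak j)\ge2n\,\nu(\mathfrak a).
\]
This proves \eqref{claim}.

The ring $A_T^*=\Z_{(p)}[l_1,\dots,l_n]$ is regular of dimension $n+1$. By Theorem~\ref{BS} we have $[Y]\in\mathfrak a^n$, so $[Y]\equiv q_0^ny$ modulo $\mathfrak j$ for some $y\in A_T^*$. Then $q_0^ny\in I_T\subseteq(c_1,\dots,c_n)$. The quotient $A_T^*/(c_1,\dots,c_n)$ is torsion free, so $y\in(c_1,\dots,c_n)$. Hence $q_0^ny\in(\alpha_1,\dots,\alpha_n)\subseteq\mathfrak j$, and $[Y]\in\mathfrak j$. The equality $I_T=\mathfrak j$ follows from Proposition~\ref{decomposition}.
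\end{proof}

\section{The Exceptional Degrees}\label{exceptions}

\subsection{A Relation Outside $J$}

\begin{theorem}\label{failure}
Let $1\le m\le(n-3)/2$. For every sufficiently large prime $p$, the ideal $I$ for $d=mp+1$ is not contained in the radical of $J$.
\end{theorem}

\begin{proof}
Put $j=m+1$ and $S=\{1,\dots,j+1\}$, and let $D$ be a set of $j$ further indices. We let $A=(\Z/p)^j$ act trivially on $L$, and on the coordinates with weights $w_i\in\F_p^j$ chosen as follows. For $i\in D$ we take $w_i=0$. We take a basis $w_1,\dots,w_j$ and define $w_{j+1}$ by $(j+1)w_{j+1}=w_1+\dots+w_j$. These $j+1$ weights are affinely independent.

An invariant monomial in $X_S$ of degree $1$ modulo $p$ has exponents congruent to $(p-1,\dots,p-1,j+1)$. So its degree is at least $jp+1>d$.

For monomials in $X_S$ of degree divisible by $p$, the weight determines the exponents modulo $p$. There are $\binom{p-1}j$ vectors in $\{0,\dots,p-1\}^S$ with sum $jp$. Their weights do not occur in degree $q=(j-1)p$. We choose the remaining $w_i$ one at a time among the negatives of these weights, in such a way that no $j+1$ of the $w_i$ with $i\notin D$ lie on an affine hyperplane. Each step excludes $O(p^{j-1})$ values, so this is possible for large $p$.

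Let $Y\subset W$ be the space of forms such that $\partial f/\partial X_i$ vanishes on $\Pro_S$ for all $i\notin D$. The other $j$ partial derivatives have a common zero on $\Pro_S\cong\Pro^j$, so $Y\subseteq\Delta$. The class $[Y]$ is the product of the weights of the monomials of the form $X_iX^v$, where $i\notin D$ and $X^v$ has degree $q$ in $X_S$. None of these monomials is $A$-invariant. So $[Y]$ has nonzero image in the polynomial ring $A^*(BA)/p$.

It remains to see that $J$ maps to zero in this ring. By Proposition~\ref{tau.in.R}, it is enough to show that each $\Rcal_i$ restricts to $0$ on $A$. Let $g\in A$. By the choice of the weights, an eigenspace of $g$ in $E$ with eigenvalue different from $1$ has dimension at most $j\le\dim E^g$. Thus on each component of $\Pro^g$, the bundle $\Pcal^g=(E^\vee)^g\otimes L\otimes\Ocal(q)$ has rank greater than the dimension of the component. By the Lefschetz fixed point formula, the trace of $g$ on $\Rcal_i$ is $0$.
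\end{proof}

\subsection{Proof of the Main Theorem}
Assume \eqref{hyp}. We know that $J\subseteq I$, and we check that $I_T\subseteq JA_T^*$ at each prime $p$. For $p\nmid q$ this is Proposition~\ref{away}. For $p\mid q$, Theorem~\ref{local.theorem} and Proposition~\ref{towers} show that $I_T$ is generated by the $c_j(\Rcal_i)$ if $p\ge n$, and by the $\tau_\mu$ with $|\mu|$ a power of $p$ if $p<n$. Since $I_T$ is generated in degrees at most $N$, the generators of higher degree may be omitted. The degree of $\tau_\mu$ is $n|\mu|-\dim\beta_\mu\ge|\mu|$. So the remaining generators lie in $JA_T^*$, and $I=J$.

We now count the degrees $d\le x$ that violate \eqref{hyp}. If the first inequality fails, then $q$ is the product of a prime power and an integer less than $n^{4n}$. There are $O(x/\log x)$ such degrees. For each of the finitely many primes $p<n$, the second inequality fails for at most
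\[
\sum_{a\ge1}\min\bigl(xp^{-a},\,n^{4n}p^{a(n^2/4-1)}\bigr)=O\bigl(x^{1-4/n^2}\bigr)
\]
degrees.

Finally, if $n\ge5$, Theorem~\ref{failure} shows that the presentation fails for $d=p+1$ for all large primes $p$. This gives the lower bound and completes the proof. \qed

\end{document}
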